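\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath,enumitem,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{rappel}[theorem]{}
\newtheorem{example}[theorem]{Example}
\newtheorem{convention}[theorem]{Convention}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\kk}{\Bbbk}
\newcommand{\G}{\mathbb G}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\Af}{\mathbb A}
\newcommand{\XX}{\mathbb X}
\newcommand{\Vc}{\mathcal V}
\newcommand{\Sc}{\mathcal S}
\newcommand{\Bc}{\mathcal B}
\newcommand{\Cc}{\mathcal C}
\newcommand{\Oc}{\mathcal O}
\newcommand{\Xr}{X_{\rm reg}}
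\newcommand{\Rt}{\mathrm{Rt}}
\newcommand{\SL}{\mathrm{SL}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rk}{rk}

\title[Demazure roots and reductive group actions]{Demazure roots and reductive group actions: the case of arbitrary complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a connected reductive group in characteristic zero, with Borel subgroup $B=TU$, and let $X$ be any normal $G$-variety. We show that the $\G_a$-actions on $X$ normalized by $G$ correspond bijectively to the $T$-normalized rational $\G_a$-actions on the field $\kk(X)^U$ that satisfy four conditions on the Luna--Vust data of $X$. No assumption is made on the complexity, and $X$ need not be affine or complete. The result extends to actions of simple $G$-modules with one-dimensional general orbits. We deduce combinatorial classifications in complexity zero and one. In particular, we determine the Demazure roots of every spherical variety and prove the conjecture of Langlois and Perepechko. In characteristic two, the Luna--Vust data do not determine the roots.
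\end{abstract}
\maketitle
\tableofcontents

\section*{Introduction}

This article deals with the additive group actions on a normal variety $X$ that are normalized by a connected reductive group $G$. The group $G$ acts on such a copy of $\G_a$ through a character, the \emph{degree} of the action. Following \cite{LP}, we call the degrees of the non-trivial actions the \emph{Demazure roots} of $X$. They form a subset $\Rt(X)$ of the character lattice $\XX(G)$.

When $G$ is a torus, these actions have been classified for
\begin{enumerate}
\item toric varieties \cite{De};
\item affine varieties of complexity one \cite{Li1,AL};
\item affine varieties of any complexity, if the action fixes the invariant rational functions \cite{Li2}.
\end{enumerate}
For non-abelian $G$, the classifications known to us concern spherical varieties. They cover
\begin{enumerate}\setcounter{enumi}{3}
\item affine spherical varieties under a semidirect product of $\SL_2$ and a torus, by the main theorem of Langlois and Perepechko \cite[Theorem 5.18]{LP};
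\item those roots of an affine spherical variety that are weights of $G$-semi-invariant rational functions, and so all roots when there is no color of type $a$, by Arzhantsev and Avdeev \cite{AA};
\item horospherical varieties, see \cite{AZ2}, and \cite{BHK} for the toroidal ones.
\end{enumerate}
Langlois and Perepechko conjectured that for every affine spherical variety $\Rt(X)$ is the set of lattice points of an explicit finite union of polyhedra, see \cite[Question 5.10]{LP}. The roots not covered by (5) are the \emph{interior} ones, whose action preserves the open $G$-orbit.

We treat all reductive groups and all normal $G$-varieties at once. To state the result, fix a Borel subgroup $B=TU$ and put $F=\kk(X)^U$. We use the following Luna--Vust data of $X$: the valuations $w_D$ of $F$ defined by the $B$-stable prime divisors $D$, the set $\Vc$ of restrictions to $F$ of $G$-invariant valuations, and the subset $\Sc\subset\Vc$ coming from those with a center on $X$.

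A \emph{translation of degree $\theta$} is a derivation $\delta=d/dz$ of $F=E(z)$, where $E$ is a $T$-stable subfield and $z$ is a $T$-eigenvector of weight $-\theta$, transcendental over $E$. It comes with the valuation $\nu_\infty=-\deg_z$ and with the finite places of $E(z)$ over $E$. For a valuation $w$ of $F$, we define another one by $\bar w(f)=\min_n w(\delta^nf)$ for $f\in E[z]$.

\begin{theorem*}[\ref{th:main}]
Let $X$ be a normal $G$-variety and let $\theta\in\XX(G)$. Restriction to $F$ is a bijection from the non-trivial $G$-normalized $\G_a$-actions of degree $\theta$ on $X$ onto the translations $\delta$ of degree $\theta$ such that
\begin{itemize}
\item $\nu_\infty\in\Vc$;
\item $\delta$ preserves the valuation ring of every $w_D$;
\item every $T$-invariant finite place is a positive multiple of some $w_D$;
\item if $w\in\Vc$ and $\bar w\in\Sc$, then $w\in\Sc$.
\end{itemize}
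The last condition can be omitted if $X$ is affine or complete.
\end{theorem*}

We prove this for every dominant weight $\theta$, replacing $\G_a$ by the simple module of highest weight $\theta$ acting with one-dimensional general orbits. The theorem reduces the classification to a birational problem about torus actions. In complexity one we solve that problem and obtain a list in terms of linear inequalities, which extends (2) to all reductive groups, see Theorem~\ref{th:c1}. The extension of (3) is Proposition~\ref{prop:vert}.

For a spherical variety with weight lattice $L$, the valuation $w_D$ is a vector $\varrho(D)\in\Hom(L,\ZZ)$, the set $\Vc$ is the valuation cone, and $\Sc$ is the support of the colored fan. The theorem then takes the following form.

\begin{theorem*}[\ref{th:sph}]
Let $X$ be any $G$-spherical variety. Then $\Rt(X)$ consists of those $\theta\in L\cap\XX(G)$ for which there is a $B$-stable prime divisor $D$ such that
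\begin{itemize}
\item $\varrho(D)(\theta)=-1$, and $\varrho(D')(\theta)\ge0$ for every other $B$-stable prime divisor $D'$;
\item $-\varrho(D)\in\Vc$;
\item $\Vc\cap\big((\Sc\cap\theta^\perp)+\QQ_{\ge0}\,\varrho(D)\big)\subset\Sc$.
\end{itemize}
The last condition can be omitted if $X$ is affine or complete.
\end{theorem*}

This proves the conjecture, also for non-affine varieties, see Corollary~\ref{cor:poly}.

Two limits of our results should be noted. In complexity at least two we do not list all translations of $F$; for trivial $G$ this would mean listing all rational $\G_a$-actions on all varieties. Moreover, the description of $\Rt(X)$ is false in characteristic two (Example~\ref{ex:char2}), and we do not know whether it holds in odd characteristic.

Several ingredients come from earlier work. In the spherical case, the necessity of the inequalities goes back to \cite[Theorem 5.5]{LP} and \cite[Section 5]{Pe1}. The observation that the degree function of the action is an invariant valuation is in \cite[Theorem 5.5(ii)]{LP}. The local structure theorem was used to construct $B$-normalized actions in \cite{AZ1,AZ2}. Rational $\G_a$-actions and their regularity on varieties proper over an affine one are studied in \cite{DL}. Pezzini \cite{Pe2} classifies the embeddings of a homogeneous space of a non-reductive group that is spherical under a Levi subgroup; there the action of the unipotent radical is given in advance. Our contribution is the existence of the action. We recover its field of invariants from the single valuation $\nu_\infty$, and we exclude poles along the colors by comparing weights.

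The article is organized as follows. Sections~\ref{sec:LV} and \ref{sec:tr} contain the preliminaries. Section~\ref{sec:main} proves the main theorem. Section~\ref{sec:c1} treats complexity one, and Section~\ref{sec:sph} treats vertical actions and spherical varieties.

\begin{convention}
Except in Example~\ref{ex:char2}, the base field $\kk$ is algebraically closed of characteristic zero. Varieties are integral and separated. Groups act on functions by $(gf)(x)=f(g^{-1}x)$. Valuations are discrete, $\QQ$-valued and trivial on $\kk$, and the trivial valuation is allowed. The valuation ring of $w$ is denoted by $\Oc_w$.
\end{convention}

\section{Preliminaries on colors and invariant valuations}\label{sec:LV}

In this section we collect the facts on $G$-varieties that we need. General references are \cite{LV,Ti}.

\begin{rappel}
Throughout, $X$ is a normal $G$-variety with smooth locus $\Xr$. We put $K=\kk(X)$ and $F=K^U$. The group of $B$-eigenvectors in $K$ is $K^{(B)}$, the weight of $f\in K^{(B)}$ is $\chi_f$, and $L$ is the lattice of these weights. The \emph{complexity} of $X$ is the transcendence degree of $K^B$.

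Passing to a finite cover, we assume that $G$ has trivial Picard group. Then every line bundle on $\Xr$ is $G$-linearizable, and its global sections form a rational $G$-module \cite{KKLV}. By Rosenlicht's theorem on units \cite[Section 1]{KKV}, a nonzero rational section whose divisor is stable under a connected closed subgroup is an eigenvector of that subgroup.
\end{rappel}

\begin{rappel}
Let $\Bc$ be the set of $B$-stable prime divisors of $X$. Its elements that are not $G$-stable are the \emph{colors}. For $D\in\Bc$ we write $v_D$ for the order of vanishing along $D$, and we put $w_D=v_D|_F$.

Fix a linearization of $\Oc_{\Xr}(D)$. The canonical section $\eta_D$ is a highest weight vector, say of weight $\omega_D$. For a simple root $\alpha$ put $d_\alpha(D)=\langle\alpha^\vee,\omega_D\rangle\ge0$. This number is positive if and only if the minimal parabolic subgroup $P_\alpha$ does not preserve $D$. In that case we say that $\alpha$ \emph{moves} $D$.
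\end{rappel}

\begin{lemma}\label{lem:weight}
Let $\sigma$ be a rational section of a $G$-linearized line bundle on $\Xr$, and assume that $\sigma$ is a $B$-eigenvector of weight $\lambda$. Then for every simple root $\alpha$,
\[
\langle\alpha^\vee,\lambda\rangle=\sum_{D\in\Bc}\ord_D(\sigma)\,d_\alpha(D).
\]
\end{lemma}
\begin{proof}
The section $\sigma\otimes\prod_D\eta_D^{-\ord_D(\sigma)}$ has trivial divisor. So it is a $G$-eigenvector, and $\alpha^\vee$ vanishes on its weight.
\end{proof}

Let $P$ be the common stabilizer of all $D\in\Bc$, and let $P_u$ be its unipotent radical. Call a finite set $\Delta$ of colors \emph{sufficient} if every simple root that moves some color moves an element of $\Delta$. This means that the stabilizer of $\sum_{D\in\Delta}D$ is $P$. We use the local structure theorem in Knop's form \cite[Theorem 2.3 and Proposition 2.4]{Kn94}.

\begin{theorem}\label{th:LST}
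Let $\Delta$ be sufficient, let $\eta=\prod_{D\in\Delta}\eta_D$, and let $X_\Delta=\{x\in\Xr\mid\eta(x)\neq0\}$. There is a closed $T$-stable subvariety $Z\subset X_\Delta$ such that the action map $P_u\times Z\to X_\Delta$ is an isomorphism. Under this isomorphism $\kk(Z)=F$, and $\kk[P_u]$ is generated by the functions $\xi\eta/\eta$ with $\xi\in\operatorname{Lie}G$.
\end{theorem}

In the formulation of \cite{Kn94}, the functions $\xi\eta/\eta$ define a $P$-equivariant map $X_\Delta\to(\operatorname{Lie}G)^*$. Its image is a single orbit, on which $P_u$ acts simply transitively and which is therefore closed. The variety $Z$ is the fiber over the $T$-fixed point. The derived group of the Levi subgroup of $P$ containing $T$ acts trivially on $Z$, which gives $\kk(Z)=F$.

\begin{rappel}\label{rap:Tval}
By Sumihiro's theorem, $Z$ contains a $T$-stable affine open subset. Hence $F$ is the fraction field of the algebra spanned by $K^{(B)}$. In particular, eigenvectors whose weights form a basis of $L$ generate $F$ over $K^B$ and are algebraically independent over $K^B$.

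Let $w$ be a $T$-invariant valuation of $F$, and let $f=\sum f_i$ be a sum of eigenvectors of distinct weights. Each $f_i$ is a linear combination of $T$-translates of $f$, so $w(f)=\min_i w(f_i)$. Thus $w$ is determined by its values on $K^{(B)}$.
\end{rappel}

The next lemma is classical, cf.\ \cite[Section 7.4]{LV}.

\begin{lemma}\label{lem:val}
Let $w$ be a $G$-invariant valuation of $K$.
\begin{enumerate}[label=\rm(\roman*)]
\item Suppose that the elements $c_g\in K^*$, $g\in G$, satisfy $c_{gh}=c_g\,g(c_h)$ and span a finite-dimensional $\kk$-space. Then $w(c_g)=0$ for all $g$.
\item The valuation $w$ is determined by its restriction to $F$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) The map $g\mapsto w(c_g)$ is a homomorphism $G\to\QQ$ that is bounded below.

(ii) Let $\eta$ be a $B$-eigenvector among the global sections of a linearized line bundle on $\Xr$. By (i) applied to $c_g=g\eta/\eta$, the spaces of sections $\{\sigma\mid w(\sigma/\eta)\ge c\}$ are $G$-modules. They are generated by their $B$-eigenvectors, so they depend only on $w|_F$. Finally, every element of $K$ is a quotient of two sections of some line bundle.
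\end{proof}

\begin{rappel}\label{rap:supp}
Let $\Vc$ be the set of $G$-invariant valuations of $K$. By Lemma~\ref{lem:val} we may also regard it as a set of $T$-invariant valuations of $F$. The \emph{support} $\Sc\subset\Vc$ consists of the valuations that have a center on $X$. If $X$ is complete, then $\Sc=\Vc$. If $X$ is affine, then $w\in\Vc$ lies in $\Sc$ if and only if $w\ge0$ on the $B$-eigenvectors of $\kk[X]$, since these generate $\kk[X]$ as a $G$-module.

Every $G$-stable closed subvariety of a $G$-variety is the center of a $G$-invariant valuation. For a proper subvariety, take a prime divisor that dominates it in the normalized blow-up.
\end{rappel}

\section{Preliminaries on translations and normalized actions}\label{sec:tr}

Here we introduce the two kinds of objects compared in the main theorem.

\subsection{Translations}

\begin{definition}
A \emph{translation of degree} $\theta\in L$ is a $\kk$-derivation $\delta$ of $F$ with the following property. The kernel $E$ of $\delta$ is $T$-stable, and $F=E(z)$ for some $z\in K^{(B)}$ of weight $-\theta$ with $\delta z=1$. The translation is \emph{vertical} if $K^B\subset E$, and \emph{horizontal} otherwise.
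\end{definition}

The element $z$ is transcendental over $E$, and it is unique up to adding an element of $E$. So the ring $E[z]$ and the valuation $\nu_\infty=-\deg_z$ depend only on $\delta$. The same holds for the \emph{finite places}, that is, the $\pi$-adic valuations $\nu_\pi$ attached to the monic irreducible polynomials $\pi\in E[z]$. We call $D\in\Bc$ \emph{transversal} if $w_D$ is a positive multiple of a finite place.

\begin{lemma}\label{lem:tr}
Let $\delta$ be a translation of degree $\theta$.
\begin{enumerate}[label=\rm(\roman*)]
\item A finite place $\nu_\pi$ is $T$-invariant if and only if $\pi\in K^{(B)}$, and then $\chi_\pi=-(\deg\pi)\theta$. Every $f\in K^{(B)}$ is a product of an eigenvector in $E$ and of integral powers of such polynomials $\pi$. The field $F$ is generated by $z$ and the eigenvectors in $E$.
\item Let $D\in\Bc$. Then $\delta$ preserves $\Oc_{w_D}$ if and only if either $D$ is transversal or $w_D(\delta f)\ge w_D(f)$ for all $f\in K^{(B)}$.
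\end{enumerate}
\end{lemma}
\begin{proof}
(i) If $\nu_\pi$ is $T$-invariant, then the $T$-translates of $\pi$ are multiples of $\pi$. Comparing leading coefficients shows that $\pi$ is an eigenvector of the stated weight. Its nonzero coefficients are then eigenvectors too. The converse is clear.

The torus $T$ permutes the finitely many finite places at which $f$ has nonzero value. It has no proper subgroup of finite index, so it fixes each of them. This gives the factorization of $f$, and the last claim follows from \ref{rap:Tval}.

(ii) The derivation $d/dz$ preserves the ring of each finite place. If the inequality holds on $K^{(B)}$, then it holds for sums of eigenvectors by \ref{rap:Tval}, and for their quotients because $f\mapsto\delta f/f$ is a homomorphism. So $\delta$ preserves $\Oc_{w_D}$ in both cases.

Conversely, let $D$ be non-transversal and let $\delta$ preserve $\Oc_{w_D}$. If $w_D$ is trivial on $E$, then it is a non-negative multiple of $\nu_\infty$, and the inequality holds. Otherwise $E$ contains an element $u\varpi^k$, where $u$ is a unit of $\Oc_{w_D}$, $\varpi$ is a uniformizer and $k\ne0$. Then $k\,\delta\varpi/\varpi=-\delta u/u\in\Oc_{w_D}$. Hence $\delta f/f\in\Oc_{w_D}$ for all $f\in F^*$.
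\end{proof}

\begin{rappel}\label{rap:bar}
For a valuation $w$ of $E(z)$ and $f\in E[z]$ we put
\[
\bar w(f)=\min_{n\ge0}w(\delta^nf)\le w(f).
\]
This is the value of the Gauss extension of $w$ on the polynomial $f(z+s)=\sum_n s^n\delta^nf/n!$ in a new variable $s$. Hence $\bar w$ extends to a valuation of $E(z)$. It is $T$-invariant if $w$ is. We use the same notation for any field $K_0(z)$ with the derivation $d/dz$.
\end{rappel}

\begin{definition}\label{def:adm}
A translation $\delta$ of degree $\theta$ is \emph{admissible} if the following hold.
\begin{enumerate}[label=(A\arabic*)]
\item The weight $\theta$ is dominant, and $\nu_\infty\in\Vc$.
\item For every $D\in\Bc$, the derivation $\delta$ preserves $\Oc_{w_D}$.
\item Every $T$-invariant finite place is a positive multiple of $w_D$ for some $D\in\Bc$.
\item If $w\in\Vc$ and $\bar w\in\Sc$, then $w\in\Sc$.
\end{enumerate}
\end{definition}

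\begin{lemma}\label{lem:A4}
If $X$ is affine or complete, then {\rm(A3)} implies {\rm(A4)}.
\end{lemma}
\begin{proof}
In the complete case $\Sc=\Vc$. In the affine case, (A3) and Lemma~\ref{lem:tr}(i) show that the $B$-eigenvectors of $\kk[X]$ lie in $E[z]$. On this ring $w\ge\bar w$, and we conclude by \ref{rap:supp}.
\end{proof}

\subsection{Normalized actions}

For a dominant weight $\theta$, we fix a simple $G$-module $V(\theta)$ of highest weight $\theta$ and a highest weight vector $a_0\in V(\theta)$. We view $V(\theta)$ as a vector group.

\begin{definition}
A \emph{normalized action of degree} $\theta$ is an action $(a,x)\mapsto a*x$ of $V(\theta)$ on $X$ whose general orbits are curves and which satisfies
\[
g(a*x)=(ga)*(gx)\quad\text{for all }g\in G,\ a\in V(\theta),\ x\in X.
\]
Two such actions are \emph{equivalent} if they differ by a homothety of $V(\theta)$.
\end{definition}

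For $\theta\in\XX(G)$ these are exactly the non-trivial $G$-normalized $\G_a$-actions of degree $\theta$.

\begin{rappel}\label{rap:der}
A normalized action defines derivations $\partial_a$ of $K$ by $(\partial_af)(x)=\frac{d}{ds}f(sa*x)|_{s=0}$. They satisfy $g\partial_ag^{-1}=\partial_{ga}$. Since $V(\theta)$ is simple, $\partial_a\neq0$ for $a\ne0$, and $\partial=\partial_{a_0}$ determines the action. We call $\partial$ the \emph{derivation of the action}.

As the general orbits are curves, $\partial_a=h\partial$ for some $h\in K$. The relation $[\partial,\partial_a]=0$ gives $\partial h=0$. Thus $K_0=\ker\partial$ is the field of $V(\theta)$-invariants, it is $G$-stable, and $\partial_a\in K_0\partial$ for all $a$.
\end{rappel}

\begin{lemma}\label{lem:bar}
Let $K=K_0(z)$ and $\partial=d/dz$. Assume that $g\partial g^{-1}=h_g\partial$ for $g\in G$, where the $h_g$ span a finite-dimensional subspace of $K_0$. Then the valuation $-\deg_z$ of $K$ is $G$-invariant. For every $w\in\Vc$ we have $w(h_g)=0$, and the valuation $\bar w$ of $K$ is $G$-invariant.
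\end{lemma}
\begin{proof}
We have $g(\partial^nf)=h_g^n\,\partial^n(gf)$. So $G$ preserves $\ker\partial^n$, which is the space of polynomials of degree less than $n$. Next, $h_{gg'}=h_g\,g(h_{g'})$, whence $w(h_g)=0$ by Lemma~\ref{lem:val}(i). It follows that $w(\partial^n(gf))=w(\partial^nf)$ for all $n$.
\end{proof}

If moreover $\partial$ extends a translation $\delta$, then the operation $w\mapsto\bar w$ commutes with restriction to $F$. So (A4) may be read either on $K$ or on $F$.

\section{Normalized actions versus admissible translations}\label{sec:main}

The aim of this section is Theorem~\ref{th:main}. We first check that the conditions of Definition~\ref{def:adm} are necessary. Then we lift an admissible translation to a vector field on $X$, and finally we integrate this vector field.

\subsection{Restriction of an action}

\begin{proposition}\label{prop:nec}
Let $\partial$ be the derivation of a normalized action of degree $\theta$, and let $K_0=\ker\partial$.
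\begin{enumerate}[label=\rm(\roman*)]
\item There is $z\in K^{(B)}$ of weight $-\theta$ with $\partial z=1$. We have $K=K_0(z)$, and each finite place of $K_0(z)$ is the valuation of a prime divisor of $X$.
\item The restriction $\delta=\partial|_F$ is an admissible translation of degree $\theta$.
\item The map $D\mapsto w_D$ is a bijection from the transversal divisors onto the $T$-invariant finite places of $\delta$.
\end{enumerate}
\end{proposition}
\begin{proof}
(i) Write $V=V(\theta)$. Choose a line bundle on $\Xr$ having two sections whose quotient is not in $K_0$. The group $V\rtimes G$ has trivial Picard group, so we may linearize the bundle for it. The module $H$ of global sections then satisfies $0\ne H^V\ne H$, and $(H/H^V)^V\ne0$ since $V$ is unipotent.

By complete reducibility under $G$, there are $B$-eigenvectors $\eta\in H^V$ and $\sigma\in H\setminus H^V$ such that $\sigma$ is $V$-invariant modulo $H^V$. Then $y=\sigma/\eta$ lies in $K^{(B)}\setminus K_0$, and $\partial y\in K_0$ is an eigenvector of weight $\chi_y+\theta$. Put $z=y/\partial y$.

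We have $z(sa_0*x)=z(x)+s$. So the open set where $z$ is regular is stable under $\kk a_0$, and it is isomorphic to $Y\times\Af^1$, where $Y=z^{-1}(0)$ and $\kk(Y)=K_0$. This proves (i).

Write an element of $K^*$ in the form $c\,p/q$, with $c\in K_0$ and coprime monic $p,q\in K_0[z]$. The uniqueness of this expression shows that $F=E(z)$ with $E=K_0^U$. Hence $\delta$ is a translation of degree $\theta$.

(iii) Let $\pi\in E[z]$ be a monic irreducible eigenvector. The group $U$ permutes the monic irreducible factors of $\pi$ in $K_0[z]$, so it fixes them. Therefore $\pi$ remains irreducible in $K_0[z]$. By (i) it defines a divisor $D\in\Bc$ with $w_D=\nu_\pi$.

Let $D'\in\Bc$ be such that $w_{D'}$ is a positive multiple of $\nu_\pi$. Then $v_{D'}(z)\ge0$, so $D'$ meets $Y\times\Af^1$. Since $v_{D'}(\partial\pi)<v_{D'}(\pi)$, it is not the preimage of a divisor of $Y$. Thus $D'$ dominates $Y$, and $v_{D'}$ is a finite place of $K_0(z)$ that is positive on $\pi$. Hence $D'=D$.

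(ii) Condition (A1) follows from Lemma~\ref{lem:bar}, and (A3) from (iii). Condition (A2) holds because $\partial$ preserves $F$ and all local rings of $X$.

For (A4), let $w\in\Vc$ and suppose that $\bar w$ is non-negative on generators $f_1,\dots,f_k$ of the coordinate ring of an affine open subset of $X$. Given $p\in K_0[z]$, we have $w(p(z+c))=\bar w(p)$ for all but finitely many $c\in\kk$, by \ref{rap:bar}. Apply this to the numerators and denominators of the $f_i$. For general $c$, the translate of $w$ by $ca_0$ then has a center on $X$, and hence so does $w$.
\end{proof}

\subsection{Lifting of a translation}

In this subsection $\delta$ is a translation of degree $\theta$ that satisfies (A1), (A2) and (A3). Let $v$ be the $G$-invariant valuation of $K$ that extends $\nu_\infty$.

\begin{rappel}
Let $R$ be the algebra of rational functions on $X$ all of whose poles are non-transversal elements of $\Bc$. Call \emph{denominator} any product of sections $\eta_D$ with $D$ non-transversal. The elements of $R$ are the quotients $\sigma/\eta$, where $\eta$ is a denominator and $\sigma$ is a global section of the same line bundle on $\Xr$. In particular, $R$ is a rational $B$-module. Put
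\[
R_0=\{f\in R\mid v(f)\ge0\},\qquad K_0=\operatorname{Frac}R_0 .
\]
\end{rappel}

\begin{lemma}\label{lem:K0}
The valuation $v$ is trivial on $K_0$, and $K_0$ is $G$-stable. Moreover, $K_0$ contains the eigenvectors in $E$, as well as $\xi\eta/\eta$ for every denominator $\eta$ and every $\xi\in\operatorname{Lie}G$.
\end{lemma}
\begin{proof}
Suppose that the $B$-submodule $\{f\in R\mid v(f)>0\}$ is nonzero. Then it contains some $f\in K^{(B)}$. As $\nu_\infty(f)>0$, there is a finite place with $\nu_\pi(f)<0$. This place is $T$-invariant by Lemma~\ref{lem:tr}(i). By (A3), $f$ has a pole along a transversal divisor, contrary to $f\in R$. Hence $v$ vanishes on $R_0\setminus\{0\}$, and so on $K_0^*$.

Let $\eta$ be a denominator and let $c_g=g\eta/\eta\in R$. By Lemma~\ref{lem:val}(i) we have $c_g\in R_0$. Since $\xi\eta$ lies in the span of $G\eta$, also $\xi\eta/\eta\in R_0$. If $f=\sigma/\eta\in R_0$, then $(gf)c_g=g\sigma/\eta$ lies in $R$ and has valuation $v(f)\ge0$. Thus $gf\in K_0$, and $K_0$ is $G$-stable.

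Finally, let $e\in E$ be an eigenvector. Its poles belong to $\Bc$, and they are not transversal because finite places are trivial on $E$. Since $v(e)=0$, we get $e\in R_0$.
\end{proof}

\begin{lemma}\label{lem:suff}
A simple root that moves some color moves a non-transversal color.
\end{lemma}
\begin{proof}
Let $\alpha$ move a transversal color $D$, with $w_D$ a multiple of $\nu_\pi$. By Lemma~\ref{lem:weight} and the dominance of $\theta$,
\[
\sum_{D'\in\Bc}v_{D'}(\pi)\,d_\alpha(D')=-(\deg\pi)\langle\alpha^\vee,\theta\rangle\le0 .
\]
The terms with $D'$ transversal are non-negative, and the term with $D'=D$ is positive. So $d_\alpha(D')\neq0$ for some non-transversal $D'$.
\end{proof}

\begin{proposition}\label{prop:bir}
The element $z$ is transcendental over $K_0$, and $K=K_0(z)$. The $K_0$-derivation $\partial=d/dz$ of $K$ extends $\delta$. It is a $B$-eigenvector of weight $\theta$, and $g\partial g^{-1}\in K_0\partial$ for all $g\in G$.
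\end{proposition}
\begin{proof}
By Lemmas~\ref{lem:tr}(i) and \ref{lem:K0} we have $F\subset K_0(z)$. By Lemma~\ref{lem:suff} there is a sufficient set of non-transversal colors, and its section $\eta$ is a denominator. Theorem~\ref{th:LST} shows that $K$ is generated over $F$ by the functions $\xi\eta/\eta\in K_0$. So $K=K_0(z)$.

Since $v$ is trivial on $K_0$ and $v(z)=-1$, the element $z$ is transcendental over $K_0$ and $v=-\deg_z$. The derivations $\partial$ and $\delta$ agree on $z$ and on the eigenvectors in $E$, hence on $F$.

For $g\in G$, the function $gz$ generates $K$ over $K_0$ and satisfies $v(gz)=-1$. Therefore $gz=a_gz+b_g$ with $a_g\in K_0^*$ and $b_g\in K_0$. This gives $g\partial g^{-1}=a_g^{-1}\partial$. For $g\in B$ we have $a_g=\theta(g)^{-1}$.
\end{proof}

The chart of Theorem~\ref{th:LST} misses some colors, so (A2) does not directly control $\partial$ along them. Lemma~\ref{lem:weight} takes care of these colors.

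\begin{proposition}\label{prop:reg}
The derivation $\partial$ preserves the sheaf $\Oc_X$. Its $G$-translates span a $G$-module $V\subset K_0\partial$ isomorphic to $V(\theta)$.
\end{proposition}
\begin{proof}
The local vector fields on $\Xr$ that lie in $K\partial$ form a saturated subsheaf of rank one of the tangent sheaf. It is invertible because $\Xr$ is smooth, and it is $G$-linearized because $K\partial$ is $G$-stable. We regard $\partial$ as a rational section of this line bundle. It is a $B$-eigenvector, so its divisor has the form $\sum_{D\in\Bc}n_DD$. By Lemma~\ref{lem:weight},
\begin{equation}\label{eq:n}
\sum_{D\in\Bc}n_D\,d_\alpha(D)=\langle\alpha^\vee,\theta\rangle\ge0
\end{equation}
for every simple root $\alpha$. If $D$ is transversal, then $v_D(z)\ge0$ and $\partial z=1$, so $n_D\le0$.

We fix $D\in\Bc$ and show that $n_D\ge0$.

\emph{Case 1. Some simple root $\alpha$ moves $D$, and all other colors moved by $\alpha$ are transversal.} All terms of \eqref{eq:n} except that of $D$ are then non-positive. Hence $n_D\ge0$.

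\emph{Case 2. There is no such simple root.} By Lemma~\ref{lem:suff}, there is then a sufficient set $\Delta$ of non-transversal colors with $D\notin\Delta$. The divisor $D$ meets $X_\Delta=P_u\times Z$ in $P_u\times D_Z$, where $D_Z$ is a prime divisor of $Z$ with local ring $\Oc_{w_D}$. The derivation $\partial$ kills $\kk[P_u]$ by Lemma~\ref{lem:K0}, and it preserves $\Oc_{w_D}$ by (A2). The local ring of $X$ along $D$ is a localization of $\kk[P_u]\otimes\Oc_{w_D}$, so $\partial$ preserves it. Hence $n_D\ge0$.

Thus $\partial$ is regular on $\Xr$, and it preserves $\Oc_X$ by normality. It is a highest weight vector of weight $\theta$ in the rational $G$-module of vector fields on $\Xr$. Together with Proposition~\ref{prop:bir}, this gives the second claim.
\end{proof}

\subsection{Integration and the main theorem}

We keep the notation of the previous subsection, and we identify $V$ with $V(\theta)$ so that $\partial=a_0$. The first step of the next proof follows \cite[Section 1]{LV}.

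\begin{proposition}\label{prop:int}
If $\delta$ is admissible, then $\partial$ is the derivation of a normalized action of degree $\theta$ on $X$.
\end{proposition}
\begin{proof}
Choose a basis $\partial_i=h_i\partial$, $1\le i\le m$, of $V$ consisting of $G$-translates of $\partial$. Let $s_1,\dots,s_m$ be the dual coordinates and put $s=\sum s_ih_i$. Define a rational map $\gamma:V\times X\dashrightarrow X$ by
\[
\gamma^*|_{K_0}=\mathrm{id},\qquad\gamma^*z=z+s .
\]
It is a regular action of $V$ on a birational model $Y\times\Af^1$ of $X$, where $Y$ is a model of $K_0$ on which the $h_i$ are regular. On $K_0[z]$ we have $\gamma^*=\exp(\sum s_i\partial_i)$, and the tensor $\sum s_i\otimes\partial_i$ is $G$-invariant. So $\gamma$ is $G$-equivariant. It remains to prove that its domain $\Omega$ is all of $V\times X$.

\emph{Step 1. We have $\{0\}\times X\subset\Omega$.} Let $x\in X$ and $f\in\Oc_{X,x}$. The Taylor expansion of $\gamma^*f$ in the variables $s_i$ is $\exp(\sum s_i\partial_i)f$. By Proposition~\ref{prop:reg} it lies in $\Oc_{X,x}[[s_1,\dots,s_m]]$. This ring is a completion of $\Oc_{V\times X,(0,x)}$, so it is faithfully flat over it. As $\gamma^*f$ is a rational function, it follows that $\gamma^*f\in\Oc_{V\times X,(0,x)}$. Hence $\gamma$ is defined at $(0,x)$, with value $x$.

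\emph{Step 2. Let $\Gamma\subset V\times X\times X$ be the closure of the graph of $\gamma$. If $(a,x,x')\in\Gamma$, then $(a,x)\in\Omega$.} By Step 1, a general $c\in V$ satisfies
\[
(c+a,x)\in\Omega,\qquad(c,x')\in\Omega,\qquad(-c,\gamma(c,x'))\in\Omega .
\]
The rational maps $(b,y,y')\mapsto\gamma(c+b,y)$ and $(b,y,y')\mapsto\gamma(c,y')$ coincide on $\Gamma$, and both are defined at $(a,x,x')$. Since $X$ is separated, $\gamma(c+a,x)=\gamma(c,x')$. So the rational map $(b,y)\mapsto\gamma(-c,\gamma(c+b,y))$, which equals $\gamma$, is defined at $(a,x)$.

\emph{Step 3. We have $\Omega=V\times X$.} Otherwise, let $W$ be an irreducible component of the complement. It is $G$-stable, so it is the center of a $G$-invariant valuation $u$ of $\kk(V\times X)$. Put $w_1=u|_K\in\Sc$ and $w_2=u\circ\gamma^*\in\Vc$.

We have $u(s_i)\ge0$, and $w_1(h_i)=0$ by Lemma~\ref{lem:bar}. Hence $u(s)\ge0$. For $f\in K_0[z]$, Taylor's formula gives
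\[
\gamma^*f=\sum_n\frac{s^n}{n!}\,\partial^nf,\qquad f=\sum_n\frac{(-s)^n}{n!}\,\gamma^*(\partial^nf).
\]
Applying both identities to all derivatives of $f$, we obtain $\bar w_2=\bar w_1$.

Let $X_1\subset X$ be the center of $w_1$. By \ref{rap:bar}, the valuation $\bar w_1$ is the image of the Gauss extension of $w_1$ under $\gamma:\kk a_0\times X\dashrightarrow X$. This extension has center $\kk a_0\times X_1$, which meets $\Omega$ by Step 1. So $\bar w_2=\bar w_1\in\Sc$, and (A4) gives $w_2\in\Sc$.

Thus $u$ has a center on $\Gamma$, and this center projects into $W$. This contradicts Step 2.
\end{proof}

\begin{theorem}\label{th:main}
Let $X$ be a normal $G$-variety and let $\theta$ be a dominant weight. The map $\partial\mapsto\partial|_F$ is a bijection from the normalized actions of degree $\theta$ on $X$ onto the admissible translations of degree $\theta$. If $X$ is affine or complete, then condition {\rm(A4)} can be omitted.
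\end{theorem}
\begin{proof}
The map is well defined by Proposition~\ref{prop:nec} and surjective by Propositions~\ref{prop:bir} and \ref{prop:int}. The last claim is Lemma~\ref{lem:A4}.

For injectivity, let $\partial'$ be the derivation of any normalized action with $\partial'|_F=\delta$, and let $K_0'=\ker\partial'$. Then $K=K_0'(z)$. By Lemmas~\ref{lem:bar} and \ref{lem:val}(ii), the valuation $-\deg_z$ of $K_0'(z)$ equals $v$. By Proposition~\ref{prop:nec}(i), each finite place of $K_0'(z)$ comes from a prime divisor of $X$. If this divisor is $B$-stable, then its monic polynomial lies in $E[z]$, so the divisor is transversal. Hence $R\subset K_0'[z]$, and therefore $R_0\subset K_0'$. So $\partial'$ kills $K_0$ and sends $z$ to $1$. It is thus the derivation of Proposition~\ref{prop:bir}.
\end{proof}

For affine varieties, the theorem becomes an extension criterion for locally nilpotent derivations.

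\begin{corollary}\label{cor:aff}
Let $X$ be affine, and let $\delta$ be a nonzero $T$-homogeneous locally nilpotent derivation of $\kk[X]^U$ of degree $\theta\in\XX(G)$. Then $\delta$ extends to a locally nilpotent derivation of $\kk[X]$ normalized by $G$ if and only if $\nu_\infty\in\Vc$ and $\delta$ preserves $\Oc_{w_D}$ for all $D\in\Bc$. The extension is unique.
\end{corollary}
\begin{proof}
The field $F$ is the fraction field of $\kk[X]^U$. Choose a homogeneous $y\in\kk[X]^U$ with $\delta y\ne0$ and $\delta^2y=0$, and put $z=y/\delta y$. By the slice theorem, $\delta$ defines a translation with $\kk[X]^U\subset E[z]$, and $E$ is the fraction field of $E\cap\kk[X]$. So it is enough to check that (A3) always holds.

Suppose that (A3) fails for $\nu_\pi$. Then $v_D$ is non-trivial on $E$ for each zero $D$ of $\pi$, so some nonzero element of $E\cap\kk[X]$ vanishes on $D$. A suitable product $e$ of such elements satisfies $e/\pi\in\kk[X]^U\subset E[z]$, which is absurd.
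\end{proof}

\section{Horizontal actions in complexity one}\label{sec:c1}

In this section $X$ has complexity one. We call a normalized action \emph{horizontal} or \emph{vertical} if its translation is so, and we list the horizontal ones. The vertical ones are given by Proposition~\ref{prop:vert}.

\begin{rappel}
Write $K^B=\kk(C)$ for a smooth projective curve $C$, and fix a splitting $\lambda\mapsto f_\lambda$ of the homomorphism $K^{(B)}\to L$. For $D\in\Bc$ and $\varphi\in\kk(C)^*$ we have
\[
v_D(\varphi f_\lambda)=m_D\ord_{x}\varphi+\ell_D(\lambda)
\]
with some $x\in C$, $m_D\in\ZZ_{\ge0}$ and $\ell_D\in\Hom(L,\ZZ)$. Only finitely many $\ell_D$ are nonzero. If $m_D>0$, then we say that $D$ \emph{lies over} $x$, and we put $p_D=\ell_D/m_D$. We denote by $\Vc_x$ the set of those $q\in\Hom(L,\QQ)$ for which $\varphi f_\lambda\mapsto\ord_x\varphi+q(\lambda)$ defines an element of $\Vc$.
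\end{rappel}

The next definition is modelled on the coherent pairs of Arzhantsev and Liendo \cite[Section 1.4]{AL}. The elements of $\Bc$ replace the vertices of a polyhedral divisor, and (C1) is the only additional condition.

\begin{definition}
Assume that $C\cong\PP^1$. A \emph{marking} consists of a point $\infty\in C$ and of a divisor $D_x\in\Bc$ over each $x\ne\infty$, such that $m_x:=m_{D_x}$ equals $1$ with at most one exception. We choose a coordinate $t$ on $C\setminus\{\infty\}=\Af^1$ such that $m_x=1$ for $x\neq0$, and we put
\[
d=m_0,\qquad p_x=p_{D_x},\qquad p=\sum_{x\ne\infty}p_x .
\]
A marking and a weight $\theta\in L$ form a \emph{coherent pair} if the following hold.
\begin{enumerate}[label=(C\arabic*)]
\item The weight $\theta$ is dominant, and $-p\in\Vc_\infty$.
\item We have $p_0(\theta)+1/d\in\ZZ$.
\item Every $D\in\Bc$ other than the $D_x$ satisfies
\[
\begin{array}{ll}
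p_D(\theta)\ge p_x(\theta)+1/m_x&\text{if $D$ lies over }x\ne\infty,\\[2pt]
p_D(\theta)\ge-p(\theta)-1/d&\text{if $D$ lies over }\infty,\\[2pt]
\ell_D(\theta)\ge0&\text{if }m_D=0.
\end{array}
\]
\end{enumerate}
\end{definition}

\begin{rappel}\label{rap:c1}
Consider a marking and a weight $\theta\in L$ satisfying (C2). Then $L_0=\{\lambda\in L\mid p_0(\lambda)\in\ZZ\}$ has index $d$ in $L$, and $L=L_0+\ZZ\theta$. For $\lambda\in L_0$ put
\begin{equation}\label{eq:ez}
e_\lambda=f_\lambda\prod_{x\in\Af^1}(t-x)^{-p_x(\lambda)},\qquad
z=f_{-\theta}\,t^{p_0(\theta)+1/d}\prod_{x\in\Af^1\setminus\{0\}}(t-x)^{p_x(\theta)} .
\end{equation}
We have $z^d=t\,e_{-d\theta}$. So $F=E(z)$, where $E$ is generated over $\kk$ by the $e_\lambda$. Since $F$ has transcendence degree $\rk L+1$, the element $z$ is transcendental over $E$. Thus $\delta=d/dz$ is a horizontal translation of degree $\theta$. Another choice of $t$ multiplies it by a scalar.
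\end{rappel}

\begin{theorem}\label{th:c1}
Let $X$ be an affine or complete normal $G$-variety of complexity one. If $X$ has a horizontal normalized action, then $C\cong\PP^1$. For $C\cong\PP^1$, the construction \ref{rap:c1} gives a bijection between the coherent pairs and the equivalence classes of horizontal normalized actions. The same holds for arbitrary $X$ if one keeps only the pairs whose translation satisfies {\rm(A4)}.
\end{theorem}
\begin{proof}
Let $\delta$ be as in \ref{rap:c1}. Put $\pi_0=z$, and for $x\in\Af^1\setminus\{0\}$ put
\[
\pi_x=z^d-x\,e_{-d\theta}=(t-x)\,e_{-d\theta}.
\]
These polynomials are pairwise coprime, and together with $\kk^*$ and the $e_\lambda$ they generate $K^{(B)}$. By Lemma~\ref{lem:tr}(i), they are exactly the monic irreducible eigenvectors in $E[z]$. The valuation $v_{D_x}$ takes the value $1$ on $\pi_x$ and vanishes on the other generators. So $w_{D_x}=\nu_{\pi_x}$, and (A3) holds.

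From $\nu_\infty(t)=-d$ and $\nu_\infty(e_\lambda)=0$ we get $\nu_\infty(\varphi f_\lambda)=d\cdot(\ord_\infty\varphi-p(\lambda))$. Hence (A1) is equivalent to (C1).

Let $D\in\Bc$ be different from all $D_x$. We have $\delta e_\lambda=0$, $\delta z=1$ and $\delta t=d\cdot t/z$. So the inequality $w_D(\delta f)\ge w_D(f)$ holds on $K^{(B)}$ if and only if
\[
v_D(z)\le v_D\big(t/(t-x)\big)\quad\text{for all }x\in\Af^1 .
\]
This says that $v_D(z)\le-m_D$ if $D$ lies over a point of $\Af^1\setminus\{0\}$, and that $v_D(z)\le0$ otherwise. By \eqref{eq:ez}, these are the inequalities (C3). In view of Lemma~\ref{lem:tr}(ii), a coherent pair gives a translation satisfying (A1)--(A3). Its transversal divisors are the $D_x$, so the translation determines the pair.

Conversely, let $\delta$ be the translation of a horizontal normalized action. Then $E\cap K^B=\kk$, because $K^B$ has transcendence degree one. So the eigenvectors in $E$ are the scalar multiples of a multiplicative family $e_\lambda$, indexed by a sublattice $L_0\subset L$. By Lemma~\ref{lem:tr}(i), $L=L_0+\ZZ\theta$, and $F$ is generated by $z$ and the $e_\lambda$. Comparing transcendence degrees, we see that $d=[L:L_0]$ is finite and that the monomials $e_\lambda z^k$ are linearly independent. The invariant monomials are the powers of $t=z^d/e_{-d\theta}$, so $K^B=\kk(t)$.

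As above, the $T$-invariant finite places are the $\nu_{\pi_x}$. By Proposition~\ref{prop:nec}(iii), the transversal divisors form a family $D_x$ with $w_{D_x}=\nu_{\pi_x}$. This family is a marking with $m_0=d$. The values of the $v_{D_x}$ on $e_\lambda$ and $z$ force (C2), and they force the formulas \eqref{eq:ez} up to scalars. The first part of the proof now yields (C1) and (C3). We conclude by Theorem~\ref{th:main}.
\end{proof}

\section{Demazure roots of spherical varieties}\label{sec:sph}

On a spherical variety every translation is vertical. We first describe the vertical actions in any complexity, and then we specialize.

\subsection{Vertical actions}

We identify $\rho\in\Hom(L,\QQ)$ with the $T$-invariant valuation of $F$ given on $K^{(B)}$ by $f\mapsto\rho(\chi_f)$. If $D\in\Bc$ and $v_D$ is trivial on $K^B$, then $w_D$ has this form, and we denote it by $\varrho(D)$.

\begin{proposition}\label{prop:vert}
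Let $\theta$ be dominant. The vertical normalized actions of degree $\theta$ on $X$ are in bijection with the functions $z\in K^{(B)}$ of weight $-\theta$ that satisfy the following conditions.
\begin{enumerate}[label=\rm(\alph*)]
\item The divisor of zeros of $z$ is a prime divisor $D$, taken with multiplicity one, and $v_D$ is trivial on $K^B$.
\item We have $-\varrho(D)\in\Vc$.
\item If $w\in\Vc$, $w(z)>0$ and $w-w(z)\varrho(D)\in\Sc$, then $w\in\Sc$. Here valuations are subtracted as functions on $K^{(B)}$.
\end{enumerate}
The derivation of the action satisfies $\partial f=v_D(f)\,f/z$ for $f\in K^{(B)}$. Condition {\rm(c)} can be omitted if $X$ is affine or complete.
\end{proposition}
\begin{proof}
Let $\delta$ be a vertical translation. If $\pi\in E[z]$ is a monic irreducible eigenvector, then $\pi/z^{\deg\pi}\in K^B\subset E$, so $\pi=z$. Thus $z$ is determined by $\delta$, and $\nu_z$ is the only $T$-invariant finite place. It is trivial on $K^B$, so it is an element $\rho\in\Hom(L,\ZZ)$, with $\rho(\theta)=-1$. By Lemma~\ref{lem:tr}(i), each $f\in K^{(B)}$ has the form $ez^{\rho(\chi_f)}$ with $e\in E$. Hence, for every $T$-invariant valuation $w$,
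\[
\delta f=\rho(\chi_f)\,f/z,\qquad\nu_\infty=-\rho,\qquad\bar w=w-\max(w(z),0)\,\rho .
\]
Conversely, let $z\in K^{(B)}$ have weight $-\theta$ and let $\rho\in\Hom(L,\ZZ)$ satisfy $\rho(\theta)=-1$. By \ref{rap:Tval}, this pair defines a vertical translation, whose kernel is generated by the eigenvectors with weight in $\ker\rho$.

Assume (a) and take $\rho=\varrho(D)$. Then (A3) holds, and so does (A2) by Lemma~\ref{lem:tr}(ii). In the other direction, let $\delta$ come from an action. By Proposition~\ref{prop:nec}(iii) there is exactly one transversal divisor $D$, and $w_D=\rho$. Lemma~\ref{lem:tr}(ii) with $f=z$ gives $v_{D'}(z)\le0$ for $D'\ne D$. This is (a).

Finally, (b) and (c) restate (A1) and (A4). So Theorem~\ref{th:main} applies.
\end{proof}

\subsection{Description for spherical varieties}

Now let $X$ be spherical, so that $K^B=\kk$ and $\Bc$ is finite. The set $\Vc\subset\Hom(L,\QQ)$ is the valuation cone; it consists of the vectors that are non-positive on all spherical roots. For a $G$-orbit $Y\subset X$, let $\Cc_Y$ be the cone generated by the $\varrho(D)$ with $D\supset Y$. Then $\Sc=\Vc\cap\bigcup_Y\Cc_Y$, see \cite{Kn91}.

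\begin{theorem}\label{th:sph}
Let $X$ be a $G$-spherical variety. A dominant weight $\theta$ is the degree of a normalized action on $X$ if and only if $\theta\in L$ and some $D\in\Bc$ satisfies the following conditions.
\begin{enumerate}[label=\rm(D\arabic*)]
\item We have $\varrho(D)(\theta)=-1$, and $\varrho(D')(\theta)\ge0$ for all $D'\in\Bc\setminus\{D\}$.
\item We have $-\varrho(D)\in\Vc$, that is, $\varrho(D)$ is non-negative on all spherical roots.
\item We have $\Vc\cap\big((\Sc\cap\theta^\perp)+\QQ_{\ge0}\,\varrho(D)\big)\subset\Sc$.
\end{enumerate}
The action is unique up to equivalence. Condition {\rm(D3)} can be omitted if $X$ is affine or complete. The set $\Rt(X)$ consists of those of these weights that lie in $\XX(G)$.
\end{theorem}
\begin{proof}
An eigenvector $z$ of weight $-\theta$ is unique up to a scalar, and $w(z)=-w(\theta)$ for $w\in\Hom(L,\QQ)$. So (D1), (D2) and (D3) are conditions (a), (b) and (c) of Proposition~\ref{prop:vert}.
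\end{proof}

For $D\in\Bc$, let $\Pi_D\subset L\otimes\QQ$ be the polyhedron defined by (D1) and by the equations $\langle\alpha^\vee,\theta\rangle=0$ for all simple roots $\alpha$.

\begin{corollary}\label{cor:poly}
If $X$ is an affine or complete spherical variety, then
\[
\Rt(X)=L\cap\bigsqcup_{D\in\Bc,\ -\varrho(D)\in\Vc}\Pi_D .
\]
For every spherical variety, $\Rt(X)$ is the intersection of $L$ with a finite union of polyhedra. In particular, \cite[Question 5.10]{LP} has a positive answer.
\end{corollary}
\begin{proof}
Only the second claim needs an argument. Let $\theta\in L\cap\Pi_D$. Condition (D3) can be checked separately on each subset $\Vc\cap\Cc_Y\cap\theta^\perp$ of $\Sc\cap\theta^\perp$. It holds there if $Y\subset D$, because then $\varrho(D)\in\Cc_Y$. If $Y\not\subset D$, then $\Cc_Y\cap\theta^\perp$ is generated by the $\varrho(D')$ with $D'\supset Y$ and $\varrho(D')(\theta)=0$.

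So, for fixed $D$, condition (D3) depends only on the set $I=\{D'\mid\varrho(D')(\theta)=0\}$. The lattice points of $\Pi_D$ with a given $I$ are cut out by $\varrho(D')(\theta)=0$ for $D'\in I$ and $\varrho(D')(\theta)\ge1$ for $D'\notin I\cup\{D\}$.
\end{proof}

\begin{remark}
Let $\theta\in\Rt(X)$ and let $D$ be as in (D1). We compare our description with that of \cite{LP}.

If $D$ is $G$-stable, then the general $\G_a$-orbit meets $D$, so the root is exterior. Here $\varrho(D)\in\Vc\cap(-\Vc)$, and $\theta$ vanishes on all colors by Lemma~\ref{lem:weight}. For affine $X$ these are the roots found in \cite{AA}.

Let $D$ be a color. Then the complement of the open $G$-orbit does not dominate the base of the cylinder in the proof of Proposition~\ref{prop:nec}. So the open $G$-orbit contains a $\G_a$-orbit, and it is therefore $\G_a$-stable: the root is interior. By Lemma~\ref{lem:weight}, a simple root $\alpha$ that moves $D$ also moves a second color $D_\alpha$. In this situation it is known that $\alpha$ is a spherical root, that $\varrho(D)(\alpha)=1$, and that $\varrho(D)+\varrho(D_\alpha)=\alpha^\vee|_L$, see \cite{Lu} or \cite[Section 30]{Ti}. Hence $\varrho(D_\alpha)(\theta)=1$, which explains the pair of values $\{-1,1\}$ in \cite[Theorem 5.18]{LP}.

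It also follows that $\varrho(D)\notin\Vc$. So the condition $\rho_\theta\in\Vc\cap(-\Vc)$, printed in that theorem for interior roots, has to be corrected. The distinguished ray $\rho_\theta$ is the image of a color and lies only in $-\Vc$.
\end{remark}

The last two examples show that Corollary~\ref{cor:poly} does not extend as stated to complexity one, and that Theorem~\ref{th:sph} does not extend to all characteristics.

\begin{example}
Let $\G_m$ act on $X=\Spec\kk[z,u^{\pm1}]$ so that $z$ and $u$ have weights $1$ and $3$. The locally nilpotent derivations are $q\,\partial/\partial z$ with $q\in\kk[u^{\pm1}]$. So $\Rt(X)=-1+3\ZZ$, which is not the intersection of a sublattice with a finite union of intervals.
\end{example}

\begin{example}\label{ex:char2}
Let $\kk$ have characteristic two, and let $G=\SL_2\times\SL_2\times\G_m$ act on $\tilde A=\kk[a_1,b_1,a_2,b_2,t]$. The $i$th factor $\SL_2$ acts on the span of $a_i,b_i$ with highest weight vector $a_i$, and $\G_m$ acts on the five variables with weights $0,0,-1,-1,2$. Put
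\[
x_i=a_i^2,\qquad y_i=b_i^2,\qquad r=a_1b_1+ta_2b_2 .
\]
The subalgebras $A'=\kk[x_1,y_1,x_2,y_2,t]$ and $A=A'\oplus rA'$ are $G$-stable, since $a_ib_i$ is $\SL_2$-invariant modulo the span of $x_i,y_i$. The variety $X=\Spec A$ is the hypersurface $r^2=x_1y_1+t^2x_2y_2$. Its singular locus has codimension three, so it is normal. The maps $\Spec\tilde A\to X\to X'=\Spec A'$ are equivariant homeomorphisms, so $X$ and $X'$ are spherical.

The kernel of $\partial/\partial b_1$ on $A$ is $A'$. Hence $a_2b_2\notin A$ and $A^U=(A')^U=\kk[x_1,x_2,t]$. On both varieties, the $B$-stable prime divisors are the three prime principal divisors of $x_1$, $x_2$ and $t$. Both valuation cones are the whole space, as one sees by restricting the valuations defined by the $G$-stable $\ZZ^3$-grading of $\tilde A$. So $X$ and $X'$ have the same Luna--Vust data. The weight $\theta=-\chi_t$ satisfies (D1)--(D3), and it is the degree of the action $t\mapsto t+s$ on $X'$.

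Consider a $\G_a$-action $f\mapsto\sum_n s^nf_n$ on $A$ that is normalized by $G$ with degree $\theta$. The map $f\mapsto f_n$ commutes with $\SL_2\times\SL_2$ and adds $n\theta$ to weights. From the weights of $A^U$ we see that the action fixes the $x_i$, hence also the $y_i$, and that it sends $t$ to $t+cs$ for some $c\in\kk$. So it sends $r$ to the square root of $r^2+c^2s^2x_2y_2$, which is $r+cs\,a_2b_2$. This forces $c=0$, and the action is trivial. Thus $\theta$ is a root of $X'$ but not of $X$.
\end{example}

\end{document}
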